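# A short real-variable proof of Mhaskar's Tauberian theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mhaskar's Tauberian theorem turns a Gaussian bound on the heat transform of a complex measure into a localization estimate for its smooth means. The known proof uses the Phragmén–Lindelöf principle and distribution theory. We prove the full theorem using only Chebyshev polynomials, dominated convergence, Fubini's theorem and Fourier inversion for one compactly supported function. We also deduce Mhaskar's theorem on lifting functions between data spaces.

## 1. The theorem and its background

A *measure* on $[0,\infty)$ means a complex Borel measure with finite variation on bounded sets. Integrals without limits are over $[0,\infty)$. We write $x_+=\max(x,0)$ and
$$K_\mu(t)=\int e^{-tu^2}\,d\mu(u).$$

**Theorem 1.** *Let $Q,S>0$ and $r,C\ge0$. Let $\mu$ be a measure such that*
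$$M:=\sup_{u>0}\frac{|\mu|([0,u))}{(u+2)^Q}<\infty,\qquad K_\mu(t)=O\big(t^{-C}e^{-r^2/t}\big)\quad(t\downarrow0).$$
*Let $H(u)=\int(v^2-u^2)_+^S\,d\eta(v)$, where $\eta$ is a measure with*
$$V:=\max\Big(\int(v+2)^Qv^{2S}\,d|\eta|(v),\ \int(v+2)^Qv^{S}\,d|\eta|(v)\Big)<\infty .$$
*Then for all $n\ge1$,*
$$\Big|\int H(u/n)\,d\mu(u)\Big|\le c\,\frac{n^Q}{\max(1,(nr)^S)}\,VM,$$
*where $c$ depends only on $Q$ and $S$.*

This contains the main theorem of Mhaskar [9, Theorem 4.3]. There it is also assumed that $S$ is an integer greater than $Q+1$, that $\mu(\{0\})=0$, that $r>0$, and that the Gaussian bound holds on all of $(0,1]$. The heat transform in [9] is taken for the even extension of $\mu$, which only doubles it.

### Previous proofs

Maggioni and Mhaskar [8] derived localization of spectral kernels from finite propagation speed for the wave equation. That method goes back to Cheeger, Gromov and Taylor [4]. Sikora [12] showed that Gaussian bounds imply finite propagation speed. Filbir and Mhaskar [6] treated generalized heat kernels, and [9] treats general measures.

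The proof in [9, §4.2] has three steps.

1. It reduces the theorem to Bochner–Riesz means.
2. It approximates $(1-u^2)_+^S$ by band-limited Schwartz functions, using Bessel functions, a dyadic decomposition and separate tail estimates.
3. It proves that the distribution $\hat\mu$ vanishes near $0$. This uses a truncation of $\mu$, the heat–wave transmutation formula, continuation to complex time, the Phragmén–Lindelöf theorem and a Paley–Wiener argument.

The shortest argument I know for the third step is that of Coulhon and Sikora [5, Proposition 2.2 and Theorem 3.4], written for spectral measures of finite variation. It also uses Phragmén–Lindelöf, transmutation and Paley–Wiener. Later papers quote the theorem from [9] (see [10, 11]), and a recent treatment of finite propagation still goes through Paley–Wiener [2, Appendix A].

### What is new

Lemma 2 below replaces the third step. We evaluate an explicit polynomial at a Gaussian and integrate. Its coefficients grow at most like $3^d$, where $d$ bounds the degree, while the heat transforms that occur decay essentially like $e^{-2d}$. The lemma then follows from $3<e^2$.

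The polynomial includes a damping factor that turns $\mu$ into a finite measure. This removes the need for distributions and for the approximation in the second step. We keep Mhaskar's first step, which is an application of Fubini's theorem. Section 2 is the entire proof, and it uses no result from the references.

The ingredients have classical sources. Testing a Laplace transform against polynomials in an exponential is Karamata's method, made quantitative through coefficient bounds by Freud and Korevaar; see [7]. Chebyshev polynomials serve as discrete wave propagators in Carne's proof of Gaussian bounds for Markov chains [3], and also in [1]. The damping factor is a variant of Jackson's kernel. I have not seen these ideas used to pass from Gaussian bounds to finite propagation.

## 2. The proof

Fix an integer $N\ge1$ and put
$$w(u)=\Big(\frac{\sin u}{u}\Big)^N,\qquad w(0)=1.$$
In the next two lemmas, $R\ge 0$ and $\nu$ is a measure satisfying
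$$B:=\int\min(1,u^{-N})\,d|\nu|(u)<\infty,\qquad K_\nu(t)=O\big(t^{-C}e^{-R^2/t}\big)\quad(t\downarrow0).\tag{1}$$
Define
$$W(\xi)=\int\cos(\xi u)\,w(u)\,d\nu(u),$$
so that $|W(\xi)|\le B$.

**Lemma 2.** *If $0\le\xi\le R-N$, then $W(\xi)=0$.*

*Proof.* The Chebyshev polynomials are defined by
$$T_k(\cos\theta)=\cos k\theta,\qquad U_k(\cos\theta)=\frac{\sin(k+1)\theta}{\sin\theta}.$$
Both families satisfy $p_{k+1}=2zp_k-p_{k-1}$, with $T_0=U_0=1$, $T_1=z$ and $U_1=2z$. Let $\|p\|$ be the sum of the absolute values of the coefficients of $p$. This norm is submultiplicative, and induction gives $\|T_k\|,\|U_k\|\le3^k$.

For an integer $m\ge1$, let $k=\lfloor m\xi\rfloor$ and
$$P_m(z)=T_k(z)\Big(\frac{z\,U_{m-1}(z)}{m}\Big)^N,\qquad f_m(u)=P_m\big(e^{-u^2/(2m^2)}\big).$$
We compute $\lim_{m\to\infty}\int f_m\,d\nu$ in two ways.

*The limit is $0$.* The polynomial $P_m=\sum_j a_jz^j$ has no constant term. Its degree is $k+Nm\le mR$, and $\|P_m\|\le3^{mR}$. We have
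$$\int f_m\,d\nu=\sum_{1\le j\le mR}a_j\,K_\nu\Big(\frac{j}{2m^2}\Big).$$
Every time $t=j/(2m^2)$ in this sum lies between $1/(2m^2)$ and $R/(2m)$. These times therefore tend to $0$ uniformly, and $t^{-C}e^{-R^2/t}\le(2m^2)^Ce^{-2mR}$. By (1),
$$\int f_m\,d\nu=O\big(m^{2C}(3/e^2)^{mR}\big)\longrightarrow0 .$$

*The limit is $W(\xi)$.* Fix $u>0$, and define $\theta\in(0,\pi/2)$ by $\cos\theta=e^{-u^2/(2m^2)}$. Then
$$f_m(u)=\cos(k\theta)\Big(\frac{\sin m\theta}{m\tan\theta}\Big)^N,\qquad m\tan\theta=m\sqrt{e^{u^2/m^2}-1}\ \ge\ u .$$
Since also $|\sin m\theta|\le m\theta\le m\tan\theta$, we get
$$|f_m(u)|\le\min(1,u^{-N}).$$
As $m\to\infty$ we have $m\tan\theta\to u$, hence $m\theta\to u$ and $k\theta\to\xi u$. Thus $f_m(u)\to\cos(\xi u)w(u)$. The bound and the limit also hold at $u=0$, where $f_m(0)=1$. Dominated convergence gives $\int f_m\,d\nu\to W(\xi)$. ∎

**Lemma 3.** *For $S>0$ there is a constant $c=c(N,S)$ such that*
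$$\Big|\int(1-u^2)_+^S\,d\nu(u)\Big|\le\frac{cB}{\max(1,R^S)}.$$

*Proof.* The left side is at most $B$, so we may assume $R\ge2N$. The function $w$ is smooth and positive on $[-1,1]$. Put $g(u)=(1-u^2)^S/w(u)$ for $|u|\le1$, and $g(u)=0$ otherwise. Then
$$a(\xi):=\frac1\pi\int_{-1}^1g(u)\cos(\xi u)\,du\quad\text{satisfies}\quad|a(\xi)|\le c\,\xi^{-S-1}\quad(\xi>0).\tag{2}$$
For integer $S$, the case in [9], this follows from $S+1$ integrations by parts, because the derivatives of $g$ of order less than $S$ vanish at $\pm1$. For other $S$ it is checked at the end of this section.

The function $a$ is bounded, so (2) makes it integrable. Since $g$ is even and continuous, Fourier inversion gives, for every $u$,
$$(1-u^2)_+^S=w(u)g(u)=\int a(\xi)\cos(\xi u)\,w(u)\,d\xi .$$
Integrate against $\nu$. Fubini's theorem applies because $w\,d\nu$ has total variation at most $B$. By Lemma 2, $W$ vanishes on $[0,R/2]$. Hence
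$$\Big|\int(1-u^2)_+^S\,d\nu\Big|=\Big|\int_{R/2}^\infty a(\xi)W(\xi)\,d\xi\Big|\le cBR^{-S}.\qquad∎$$

**Proof of Theorem 1.** Take $N=\lfloor Q\rfloor+1$. For $\lambda>0$, let $\nu$ be the image of $\mu$ under $u\mapsto u/\lambda$. From
$$\min(1,x^{-N})=N\int_1^\infty\mathbf 1_{\{x<s\}}\,s^{-N-1}\,ds\tag{3}$$
and the inequality $\lambda s+2\le s(\lambda+2)$ for $s\ge1$, we obtain
$$B=N\int_1^\infty|\mu|([0,\lambda s))\,s^{-N-1}\,ds\le\frac{N}{N-Q}\,M(\lambda+2)^Q .$$
Also $K_\nu(t)=K_\mu(t/\lambda^2)$, so (1) holds with $R=\lambda r$. Lemma 3 gives
$$\Big|\int\Big(1-\frac{u^2}{\lambda^2}\Big)_+^S\,d\mu(u)\Big|\le c(Q,S)\,\frac{M(\lambda+2)^Q}{\max(1,(\lambda r)^S)}\qquad(\lambda>0).\tag{4}$$

By the definition of $H$,
$$\int H(u/n)\,d\mu(u)=\int_{(0,\infty)}v^{2S}\int\Big(1-\frac{u^2}{(nv)^2}\Big)_+^S\,d\mu(u)\,d\eta(v).$$
The interchange is justified because $nv+2\le n(v+2)$, so the double integral of absolute values is at most $Mn^QV$. Apply (4) with $\lambda=nv$ to get
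$$\Big|\int H(u/n)\,d\mu(u)\Big|\le cMn^Q\int\frac{(v+2)^Qv^{2S}}{\max(1,(nrv)^S)}\,d|\eta|(v).$$
The last integral is at most $V$. If $r>0$, it is also at most $(nr)^{-S}V$. ∎

**Estimate (2) for non-integer $S$.** This is needed only for the extension beyond [9]. Let $\delta(u)$ be the distance from $u$ to $\{-1,1\}$. Then $|g^{(j)}(u)|\le c_j\delta(u)^{S-j}$ for $u\ne\pm1$ and $j\ge0$. Fix an integer $k>S+1$, put $h=\pi/\xi$, and let $\Delta g(u)=g(u+h)-g(u)$.

If $\delta(u)\le2kh$, then $|\Delta^kg(u)|\le ch^S$. Otherwise $\delta\ge\delta(u)/2$ on $[u,u+kh]$, so $|\Delta^kg(u)|\le ch^k\delta(u)^{S-k}$. Integrating gives $\|\Delta^kg\|_{L^1(\mathbb R)}\le ch^{S+1}$. Since $\int_{\mathbb R}\Delta^kg(u)e^{-i\xi u}\,du=(-2)^k\pi a(\xi)$, estimate (2) follows.

**Remark.** The intermediate result [9, Theorem 4.5] gives the sharp propagation radius, which is $2R$ in the present notation. Lemma 2 gives only the radius $R$, less the bandwidth $N$ of $w$. This affects only the unspecified constant $c$ in Theorem 1.

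## 3. The lifting theorem

The purpose of the Tauberian theorem in [9] is to lift functions from one data space to another [9, Theorems 4.1 and 3.2]. We prove those results too. Part (a) below follows the argument in [9]. In part (b), one telescoping sum replaces the two-stage construction used there.

For $i=1,2$, let $(X_i,\omega_i)$ be a $\sigma$-finite positive measure space. Let $\phi_{i,k}$, $k\ge0$, be bounded integrable functions on $X_i$, and let $0\le\lambda_{i,k}\uparrow\infty$. Fix $1\le p\le\infty$ and put
$$\Pi^i_n=\operatorname{span}\{\phi_{i,k}:\lambda_{i,k}<n\},\qquad E^i_n(f)=\min_{P\in\Pi^i_n}\|f-P\|_p .$$
For $\gamma>0$ and $0<\rho\le\infty$, the Besov space $B^i_{p,\rho,\gamma}$ consists of those $f\in L^p(X_i)$ for which $\big(2^{m\gamma}E^i_{2^m}(f)\big)_{m\ge0}\in\ell^\rho$.

Let $d:X_1\times X_2\to[0,\infty)$ be measurable. Let $A_{jk}\in\mathbb C$ and $\ell_{jk}\ge0$, with only finitely many $\ell_{jk}$ below any given bound. Write $b_{jk}(x,y)=A_{jk}\phi_{1,j}(x)\overline{\phi_{2,k}(y)}$. We assume the joint Gaussian and regularity conditions of [9]: for positive constants $Q,q_1,q_2,\kappa,C,c$, and for all $x,y$,
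$$\sum_{\ell_{jk}<n}|b_{jk}(x,y)|\le cn^Q\quad(n\ge2),\tag{5}$$
$$\Big|\sum_{j,k}e^{-t\ell_{jk}^2}\,b_{jk}(x,y)\Big|\le ct^{-C}e^{-\kappa d(x,y)^2/t}\quad(0<t\le1),\tag{6}$$
$$\omega_1\{d(\cdot,y)\le s\}\le cs^{q_1},\qquad\omega_2\{d(x,\cdot)\le s\}\le cs^{q_2}\quad(s>0).\tag{7}$$

Fix an integer $S>\max(q_1,q_2)$. Let $h\in C^{S+1}[0,\infty)$ equal $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Define
$$\Phi_n=\sum_{j,k}h(\ell_{jk}/n)\,b_{jk},\qquad\sigma_nf(x)=\int_{X_2}\Phi_n(x,y)f(y)\,d\omega_2(y),$$
and put $q=Q-q_2-(q_1-q_2)/p$ and $D_m=\sigma_{2^{m+1}}-\sigma_{2^m}$. Constants may now depend on all of these fixed data.

**Theorem 4.** *Let $f\in L^p(X_2)$.*

*(a) For $n\ge1$, we have $\|\sigma_nf\|_p\le cn^q\|f\|_p$.*

*(b) Suppose there is $\beta>q$ such that $\|D_mP\|_p\le c2^{-m\beta}n^q\|P\|_p$ for all $m,n\ge1$ and $P\in\Pi^2_n$. If $\sum_m2^{mq}E^2_{2^m}(f)<\infty$, then $\mathcal Ef=\lim_n\sigma_{2^n}f$ exists in $L^p(X_1)$, and*
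$$\|\mathcal Ef-\sigma_{2^n}f\|_p\le c\sum_{m\ge n}2^{mq}E^2_{2^m}(f)+c\,2^{n(q-\beta)}\|f\|_p .$$

*(c) Let $\beta$ be as in (b), and suppose that $\alpha\ell_{jk}\ge\lambda_{1,j}$ for some $\alpha>0$ and all $j,k$. Then $\sigma_nf\in\Pi^1_{\alpha n}$. If also $q<\gamma<\beta$ and $f\in B^2_{p,\rho,\gamma}$, then $\mathcal Ef\in B^1_{p,\rho,\gamma-q}$.*

*Proof.* (a) Taylor's formula for $\psi(s)=h(\sqrt s)$ gives
$$h(u)=\frac{(-1)^{S+1}}{S!}\int_{1/2}^1(v^2-u^2)_+^S\,\psi^{(S+1)}(v^2)\,2v\,dv .$$
So $h$ is an admissible $H$ in Theorem 1. Apply that theorem to $\mu=\sum_{j,k}b_{jk}(x,y)\delta_{\ell_{jk}}$ with $r=\sqrt\kappa\,d(x,y)$. Its hypotheses hold by (5) and (6), with $M\le c$. We get
$$|\Phi_n(x,y)|\le cn^Q\min\big(1,(nd(x,y))^{-S}\big).$$
By (7) and by (3) with $S$ in place of $N$, the integral of $|\Phi_n|$ over $X_i$ is at most
$$cn^Q\int_1^\infty(s/n)^{q_i}s^{-S-1}\,ds\le cn^{Q-q_i},$$
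uniformly in the other variable. This proves (a) for $p=1$ and $p=\infty$. The Riesz–Thorin theorem gives the remaining $p$.

(b) For $m\ge1$, let $P\in\Pi^2_{2^m}$ be a best approximation to $f$. Then $\|P\|_p\le2\|f\|_p$. By (a) and the hypothesis,
$$\|D_mf\|_p\le\|D_m(f-P)\|_p+\|D_mP\|_p\le c2^{mq}E^2_{2^m}(f)+c2^{m(q-\beta)}\|f\|_p .$$
For $m=0$ the same bound follows from (a) alone. Summing over $m\ge n$ proves both the convergence and the estimate.

(c) Only terms with $\ell_{jk}<n$ occur in $\sigma_nf$, and these have $\lambda_{1,j}<\alpha n$. Hence $\sigma_nf\in\Pi^1_{\alpha n}$.

Now let $e_m=2^{m\gamma}E^2_{2^m}(f)$, so that $(e_m)\in\ell^\rho$. Since $\gamma>q$, part (b) applies and gives
$$2^{n(\gamma-q)}E^1_{\alpha2^n}(\mathcal Ef)\le c\sum_{j\ge0}2^{-j(\gamma-q)}e_{n+j}+c\,2^{-n(\beta-\gamma)}\|f\|_p .$$
The right side is in $\ell^\rho$ as a sequence in $n$. For $\rho\ge1$ this is the triangle inequality, and for $\rho<1$ it follows from the subadditivity of $x\mapsto x^\rho$. Finally, choose an integer $l\ge0$ with $2^l\ge\alpha$. Then $E^1_{2^{n+l}}\le E^1_{\alpha2^n}$, so $\mathcal Ef\in B^1_{p,\rho,\gamma-q}$. ∎
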